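# The Price of Monitorability: Optimal Bounds for Linear-Time recHML

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aceto, Achilleos, Francalanza, Ingólfsdóttir and Lehtinen identified fragments of Hennessy–Milner logic with recursion that express all of its monitorable linear-time properties. We determine the cost of moving a property into these fragments, and of monitoring it. Every formula of length $n$, monitorable or not, has a parallel monitor of length $2^{O(n)}$ that reports every justified verdict as early as possible. A formula that is monitorable for satisfaction needs, in the worst case, length $2^{\Theta(n)}$ in minHML and $2^{2^{\Theta(n)}}$ in cHML. We give matching bounds for complete, partially-complete and optimal monitors in each of three monitoring systems. The lower bounds hold over two actions, and they close the gaps in the known bounds for removing parallelism and nondeterminism from monitors.

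## 1 Introduction

In runtime verification, a monitor reads the execution of a system and issues an irrevocable verdict on a specification. Specifications are often shared with other verification methods, so they are written in a general-purpose logic such as recHML, Hennessy–Milner logic with recursion. One then needs to know which formulae can be monitored, and how large their monitors must be.

Aceto et al. [1] answered the first question for linear time by proving maximality theorems. A formula has a sound and complete monitor exactly when it is equivalent to an HML formula [1, Cor. 4.4, Prop. 4.7, Thm. 4.8]. It is monitorable for satisfaction exactly when it is equivalent to a formula of minHML, or of the smaller fragment cHML, and dually for violation [1, Props. 4.15, 4.18, 5.10]. The maximality proofs start from a monitor that is assumed to exist. They give no bound in terms of the original formula.

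Later quantitative work assumes that a monitor, or a formula in one of the fragments, is already given. A parallel monitor of length $n$ can be made regular in length $2^{2^{O(n)}}$ and deterministic in length $2^{2^{2^{O(n)}}}$. The lower bounds in [2] have the same number of exponentials, with $\Omega(\sqrt n)$ at the top. For determinizing regular monitors, [5] gives the bounds $2^{2^{\Omega(\sqrt{n\log n})}}$ and $2^{O(2^n)}$.

**Contributions and Synopsis.** We prove quantitative maximality theorems for the whole logic. Call a monitor *optimal* if it is sound and reaches a verdict on every trace on which any sound monitor could. Table 1 gives the worst-case length of a shortest monitor for a formula of length at most $n$.

| Formula | Monitor | Reactive parallel | Regular | Deterministic |
|---|---|---|---|---|
| complete-monitorable | sound, complete | $2^{\Theta(n)}$ | $2^{2^{\Theta(n)}}$ | $2^{2^{\Theta(n)}}$ |
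| monitorable for satisfaction | sound, satisfaction-complete | $2^{\Theta(n)}$ | $2^{2^{\Theta(n)}}$ | $2^{2^{2^{\Theta(n)}}}$ |
| arbitrary | optimal | $2^{\Theta(n)}$ | $2^{2^{2^{\Theta(n)}}}$ | $2^{2^{2^{\Theta(n)}}}$ |

*Table 1. The cost of monitoring recHML.*

- Our main construction (Thm. 4.8) gives tight, optimal parallel monitors of singly exponential length. Any construction that passes through regular monitors is triply exponential. Like [1, Thm. 4.8], ours does not depend on the logic.
- We determine the cost of translating monitorable formulae into minHML and cHML, and the modal depth needed in HML (Thm. 4.1).
- We replace $\sqrt n$ and $\sqrt{n\log n}$ by $n$ in the lower bounds of [2] and [5], which is optimal (Cor. 5.7).
- For the *length* of the HML formula we prove only the bounds $2^{\Omega(n)}$ and $2^{O(n^2)}$. We show that the bound $2^{O(n)}$ holds if and only if branching programs have polynomial-size formulae, a long-standing open problem (Prop. 4.3).

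Four technical proofs are deferred to the appendix.

## 2 Preliminaries

### 2.1 The Syntax

Fix a finite set $\mathrm{Act}$ of actions with two distinct members $a,b$. Constants in asymptotic notation may depend on $\mathrm{Act}$. With $A\subseteq\mathrm{Act}$, the formulae of recHML are

$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle A\rangle\varphi\mid[A]\varphi\mid\min X.\varphi\mid\max X.\varphi\mid X.$$

The length $l(\varphi)$ is the number of nodes in the syntax tree. The fragment minHML omits $\max$, cHML also omits $\wedge$ and $[A]$, and HML omits both fixed points. The duals of minHML and cHML are maxHML and sHML. The De Morgan dual $\overline\varphi$ of a closed formula expresses its negation and has the same length. All formulae that we construct are guarded.

A formula is *simple* if all its action sets are singletons. We write $\langle c_1\cdots c_j\rangle$ for $\langle c_1\rangle\cdots\langle c_j\rangle$. For a condition $C$, the formula $\mathsf{is}(C)$ is $\mathsf{tt}$ if $C$ holds and $\mathsf{ff}$ otherwise.

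### 2.2 The Models

Formulae are interpreted over *traces* $t\in\mathrm{Act}^\omega$. We have $ct\models\langle A\rangle\varphi$ iff $c\in A$ and $t\models\varphi$, and $ct\models[A]\varphi$ iff $c\notin A$ or $t\models\varphi$. The other clauses are standard.

Finite traces are also called *words*. Positions start at $0$, and $s[i,j)$ and $s[i..]$ denote factors and suffixes. A word $s$ has *period* $p\ge1$ if $s_i=s_{i+p}$ whenever both sides are defined.

Let $P\subseteq\mathrm{Act}^\omega$ be a property. A word $s$ is *good* if $s\,\mathrm{Act}^\omega\subseteq P$, and *bad* if $s\,\mathrm{Act}^\omega\cap P=\emptyset$.

**Definition 2.1 (Types).** Traces $t,t'$ have the same *type* if $st\in P\Leftrightarrow st'\in P$ for all words $s$. We write $R$ for the set of types and $F\subseteq R$ for the types of the traces in $P$. The *index* of $P$ is $N=|R|$.

If $t$ has type $T$, then the type of $st$ depends only on $s$ and $T$, and we denote it by $sT$. Thus $s$ is good iff $sR\subseteq F$. Properties of index 1 are trivial, so we assume $2\le N<\infty$.

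More generally, a *backward automaton* is a finite set of at least two states, with a map $S\mapsto cS$ for each action $c$. These maps extend to words by $(xy)S=x(yS)$. Given an initial state $S_0$ and a set of final states, it recognises the words $s$ for which $sS_0$ is final.

**Lemma 2.1.** *A closed formula of length $n$ has index at most $2^n$.*

*Proof.* In the standard evaluation game, a position consists of a subformula occurrence and a suffix of the trace. A move consumes at most one action, and the winner of an infinite play depends only on its tail.

Suppose that the verifier wins from the same subformula occurrences on $t$ and on $t'$. If she wins on $st$, then she wins on $st'$: she follows the same strategy until $s$ is consumed, and then switches to a winning strategy on $t'$. By symmetry, $t$ and $t'$ have the same type. ∎

## 3 A Monitoring Framework

### 3.1 Regular and Parallel Monitors

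We use the monitors and operational semantics of [1, Sec. 3]:

$$m::=\mathsf{yes}\mid\mathsf{no}\mid\mathsf{end}\mid c.m\mid m+m\mid\mathsf{rec}\,x.m\mid x\mid m\otimes m\mid m\oplus m.$$

Prefixes are single actions, and $l(m)$ again counts the nodes of the syntax tree. A monitor is *regular* if it uses neither $\otimes$ nor $\oplus$. A regular monitor is *deterministic* if its sums have the form $\sum_{c\in A}c.m_c$. A monitor is *reactive* if each reachable state can weakly perform every action.

A monitor *accepts* a word if it can reach $\mathsf{yes}$ on that word. It accepts a trace if it accepts one of its prefixes. Rejection is defined likewise with $\mathsf{no}$. We use the following facts from [1], together with their duals.

- **(M1)** View a regular monitor as its syntax tree, with added *back edges* from variables to their binders. The edge leaving $c.m$ has label $c$, and the other edges have empty label. A trace is accepted iff one of its prefixes labels a path from the root to $\mathsf{yes}$. Every accepted word has such a prefix. (This is the equivalent presentation of recursion in [1, App. A.3].)
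- **(M2)** All states that a deterministic monitor reaches on the same word accept the same words [1, Lem. 3.9].
- **(M3)** For reactive $m_1,m_2$, the monitor $m_1\otimes m_2$ accepts a word iff both components do, and $m_1\oplus m_2$ accepts it iff at least one does [1, Lem. 3.5, App. A.2].
- **(M4)** The words accepted by a reactive monitor are recognised by an alternating automaton whose states are its submonitors. The transition functions are monotone, and those of final states are constantly true [1, Prop. 3.6 and its proof].
- **(M5)** The monitor synthesised from $\psi\in{}$minHML is reactive and accepts exactly the traces that satisfy $\psi$ [1, Props. 4.14, 4.15]. By its definition, it has $O(l(\psi))$ distinct submonitors, and it has length $O(l(\psi))$ if $\psi$ is simple.

**Definition 3.1.** A monitor is *sound* for $P$ if it accepts only traces in $P$ and rejects only traces outside $P$. It is *satisfaction-complete* if it accepts all of $P$, and *complete* if it also rejects every other trace. It is *optimal* if it is sound, accepts every trace with a good prefix, and rejects every trace with a bad prefix. It is *tight* if it accepts (rejects) a word $s$ whenever it accepts (rejects) every trace $st$.

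A property is *monitorable for satisfaction* if it has a sound and satisfaction-complete monitor. Each of its traces then has a good prefix. It is *complete-monitorable* if it has a sound and complete monitor. Every trace then has a good or a bad prefix. In both cases, every optimal monitor gives the required guarantee.

### 3.2 Monitor Transformations

**Lemma 3.1 (Unravelling).** *Consider $v$ equations $X_i=\psi_i$. Suppose that each $\psi_i$ has length at most $\lambda$ and contains at most $d$ occurrences of the $X_j$, all under modalities. Then each component of the least solution is defined by a formula of length at most $(\lambda+1)(d+1)^v$. The same holds for systems of regular monitors, and determinism is preserved.*

*Proof.* This is Bekić's elimination [6]; for monitors, see [5]. Start from $\min X_i.\psi_i$, and repeatedly replace a free occurrence of some $X_j$ by $\min X_j.\psi_j$. The copies form a tree of degree at most $d$, with no index repeated along a branch. ∎

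Call a guarded formula *existential* if it is simple and uses neither $[A]$ nor $\max$. We also interpret these formulae over words, with $\|\mathsf{tt}\|=\mathrm{Act}^*$, $\|\langle c\rangle\psi\|=c\|\psi\|$, and the usual remaining clauses. We say that $\psi$ *holds on* $s$ if $s\in\|\psi\|$.

**Lemma 3.2.** *Let $\psi$ be closed and existential.*

1. *$\|\psi\|$ is closed under extension, and a trace satisfies $\psi$ iff it has a prefix in $\|\psi\|$.*
2. *Some reactive monitor of length $O(l(\psi))$ accepts exactly the words in $\|\psi\|$ and rejects nothing. Another rejects exactly these words and accepts nothing.*

*Proof.* (1) All the operators preserve closure under extension. On extension-closed languages, the map $K\mapsto K\,\mathrm{Act}^\omega$ commutes with prefixing, binary intersections and arbitrary unions. It therefore commutes with least fixed points.

(2) Translate $\mathsf{tt},\mathsf{ff},\wedge,\vee,\min$ into $\mathsf{yes},\mathsf{end},\otimes,\oplus,\mathsf{rec}$. If $\chi$ translates to $m$, translate $\langle c\rangle\chi$ into $c.m+\sum_{c'\ne c}c'.\mathsf{end}$.

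Every reachable state is a parallel combination of translations of closed guarded formulae. After finitely many unfoldings it can perform every action, so the monitor is reactive. Correctness follows from (M3) by induction on the word and then on the nesting depth of operators outside modalities, which decreases when a guarded fixed point is unfolded. For rejection, use $\mathsf{no}$ for $\mathsf{yes}$ and exchange $\otimes$ with $\oplus$. ∎

## 4 The Cost of Monitorability for recHML

**Theorem 4.1 (Quantitative Maximality).** *The following worst-case bounds hold for closed formulae of length at most $n$.*

1. *Shortest monitors have the lengths in Table 1. If monitors must also be tight, the central entry becomes $2^{2^{2^{\Theta(n)}}}$ and the other eight are unchanged.*
2. *For formulae that are monitorable for satisfaction, shortest equivalent formulae have length $2^{\Theta(n)}$ in minHML and $2^{2^{\Theta(n)}}$ in cHML.*
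3. *For complete-monitorable formulae, the least modal depth of an equivalent HML formula is $2^{\Theta(n)}$.*

*The dual statements hold for violation, maxHML and sHML.*

This section proves the upper bounds for any property $P$ of index $N$. Sec. 5 proves the lower bounds.

### 4.1 Complete Monitorability

**Proposition 4.2.** *If $P$ is complete-monitorable, then every word of length $N-1$ is good or bad. Moreover, $P$ has a tight, sound and complete deterministic monitor of length $2^{O(N)}$, and an HML formula of modal depth below $N$ and length $N^{O(\log N)}$.*

*Proof.* We use the argument for definite automata from [14]. Put $S\approx_jT$ if $sS\in F\Leftrightarrow sT\in F$ for all $s$ with $|s|\ge j$. These equivalences grow with $j$, and $S\approx_{j+1}T$ iff $cS\approx_jcT$ for all $c$. So the sequence is constant from its first repetition onwards, and hence from $j=N-1$. By König's lemma, some $\approx_j$ has a single class. This proves the first claim.

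For the monitor, take the decision tree that stops at the first good or bad prefix.

For the formula, we use Savitch's halving [15]. Let $H_j(S,T)$ say that the prefix $x$ of length $j$ satisfies $xS=T$. We can take $H_1(S,T)=\langle\{c:cS=T\}\rangle\mathsf{tt}$ and

$$H_{i+j}(S,T)=\bigvee_{T'}\big(H_i(T',T)\wedge\langle\mathrm{Act}\rangle^iH_j(S,T')\big),\qquad|i-j|\le1.$$

Then $\bigvee_{T\in F}H_{N-1}(S,T)$ defines $P$, for any fixed $S$. ∎

Improving this length to $2^{O(n)}$ amounts to proving that non-uniform logarithmic space equals non-uniform $\mathrm{NC}^1$.

**Proposition 4.3.** *The following are equivalent.*

1. *Complete-monitorable formulae of length $n$ have equivalent HML formulae of length $2^{O(n)}$.*
2. *Deterministic branching programs of size $M$ have equivalent Boolean formulae of size $M^{O(1)}$.*

The proof is in App. B.

### 4.2 Partially-Complete Monitors

**Proposition 4.4.** *If $P$ is monitorable for satisfaction, then it has a sound and satisfaction-complete regular monitor, and a cHML formula, of length $2^{O(N^3)}$.*

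*Proof.* Order the types by putting $S\le T$ if $sS\in F$ implies $sT\in F$ for all $s$. Words act monotonically for this order.

For $y\ne\varepsilon$, let $B_y$ be the type of $y^\omega$. We claim that $yS=S$ implies $B_y\le S$. Indeed, if $sy^\omega\in P$, then some $sy^j$ is good, and so $sS=sy^jS\in F$.

Now let $|v|=N^2$ and $S,S'\in R$. By the pigeonhole principle, $v=xyz$ for some $y\neq\varepsilon$ that fixes both $zS$ and $zS'$. Hence $xB_y$ is a lower bound of $vS$ and $vS'$.

By induction, the images of any $j+1$ types under a word of length $jN^2$ have a common lower bound. For the step, write the word as $v_1v_2$ with $|v_1|=N^2$. Apply the previous paragraph to $v_1$, a lower bound of the first $j$ images under $v_2$, and the remaining image under $v_2$. In particular, $vR$ has a lower bound in $R$ whenever $|v|=N^3$.

Let $V_T$ be the set of words $v$ of length $N^3$ such that $T$ is a lower bound of $vR$. Consider the system

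$$x_T=\sum_{c,T':\,cT'=T}c.x_{T'}+\sum_{v\in V_T}v.\mathsf{yes},$$

in which an empty right-hand side is $\mathsf{end}$. The monitor $\sum_{T\in F}x_T$ accepts the traces $svt$ such that $sT\in F$ and $v\in V_T$ for some $T$. Each such $sv$ is good, so the monitor is sound.

Conversely, a trace in $P$ has a good prefix $s$. Its next $N^3$ actions form a word of some $V_T$, and $sT\in F$. So the trace is accepted.

Lem. 3.1 gives the length. Reading the system as formulae gives the cHML formula. ∎

### 4.3 Tight and Optimal Monitors

Good words are easily described by $N$ equations, one for each type. Unravelling these equations, however, costs an exponential in $N$. We will use a single variable, and let the *position* at which it is evaluated indicate the type. For this we need reference points in the trace on which all parallel components agree.

**Definition 4.1 (Tests).** A *test* is a closed existential formula $\alpha$ with a closed existential companion $\alpha^-$, such that:

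- no word satisfies both formulae;
- every word with a suffix in $\|\alpha\|$ satisfies one of them.

Its *size* is $l(\alpha)+l(\alpha^-)$. We write $\mathrm{pos}_\alpha(s)$ for the least $i$ with $s[i..]\in\|\alpha\|$, if there is one. We put

$$\mathsf{Step}_\alpha(\psi)=\alpha^-\wedge\bigvee_c\langle c\rangle\psi,\qquad\mathsf{Go}_\alpha(\psi)=\min Y.\big((\alpha\wedge\psi)\vee\mathsf{Step}_\alpha(Y)\big).$$

Thus $\mathsf{Go}_\alpha(\psi)$ holds on $s$ iff $i=\mathrm{pos}_\alpha(s)$ is defined and $\psi$ holds on $s[i..]$. The next three lemmata are proved in App. A.

**Lemma 4.5 (Jumps).** *Let $S,T$ be states of a backward automaton with $M$ states, and let $\alpha$ be a test of size $\lambda$. There is an existential formula $\mathsf{Jump}_\alpha(S,T)$ of length $M^{O(1)}\lambda$ that holds on $s$ iff $i=\mathrm{pos}_\alpha(s)$ is defined and $s[0,i)S=T$.*

**Lemma 4.6 (Windows).** *If a backward automaton with $M$ states recognises a finite language $W$, then $W\mathrm{Act}^*=\|\mathsf{Win}(W)\|$ for an existential formula $\mathsf{Win}(W)$ of length $M^{O(1)}$.*

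**Lemma 4.7 (Markers).** *For each $N\ge2$, there is a family $\mathcal Z$ of $N^{O(1)}$ languages with the following properties.*

1. *For each $Z\in\mathcal Z$ there is an $e\le2N+1$ such that $Z$ is an intersection of $N+1$ subsets of $\mathrm{Act}^e$, each recognised by a backward automaton with $N^{O(1)}$ states.*
2. *In any word, distinct occurrences of members of the same $Z$ start more than $N$ positions apart.*
3. *Every word of length $N^2$ with no period $p\le N$ has a factor in some $Z\in\mathcal Z$.*

**Theorem 4.8.** *For every property of index $N$, there is an existential formula of length $N^{O(1)}$ that holds on exactly the good words. Hence the property has a tight and optimal reactive parallel monitor of length $N^{O(1)}$.*

*Proof.* Write $R=\{T_1,\dots,T_N\}$. Say that $T$ is *dead on* $s$ if $T\notin sR$. A type that is dead on $s$ is dead on every extension of $s$, and $s$ is good iff all types outside $F$ are dead on it. By Lem. 4.6, the formula

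$$\mathsf{Stop}_T=\bigvee_{j\le N^2}\ \bigwedge_{S\in R}\mathsf{Win}(\{x\in\mathrm{Act}^j:xS\ne T\})$$

has length $N^{O(1)}$. It holds iff $T$ is dead on a prefix of length at most $N^2$.

Fix $Z\in\mathcal Z$ with $Z\subseteq\mathrm{Act}^e$. Call a word *marked* if it has a prefix in $Z$. For $0\le d\le N$, Lems. 4.6 and 4.7(1) give a test $\alpha_d$ of size $N^{O(1)}$ with

$$\|\alpha_d\|=\mathrm{Act}^dZ\,\mathrm{Act}^*,\qquad\|\alpha_d^-\|=\mathrm{Act}^d(\mathrm{Act}^e\setminus Z)\mathrm{Act}^*.$$

The first is a conjunction of $N+1$ window formulae, and the second is a disjunction of $N+1$. Lem. 4.7(2) has two consequences.

- **(a)** If $\alpha_d$ holds on $s$, then $\mathrm{pos}_{\alpha_0}(s)=d$. In particular, $d$ is unique.
- **(b)** Let $s=cys'$ be marked, and let $s'$ be its longest marked proper suffix. Then $|y|\ge N$, and $\mathrm{pos}_{\alpha_d}(ys')=|y|-d$ for all $d\le N$.

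We store the statement "$T_d$ is dead on $s'$" at the position $d$ steps before a marked suffix $s'$:

$$\mathsf{Dead}_T(X)=\mathsf{Stop}_T\vee\bigvee_c\langle c\rangle\bigwedge_{d=1}^N\Big(\mathsf{Go}_{\alpha_d}(X)\vee\bigvee_{T':\,cT'\ne T}\mathsf{Jump}_{\alpha_0}(T_d,T')\Big),$$

$$\Lambda=\min X.\bigvee_{d=1}^N\big(\alpha_d\wedge\mathsf{Go}_{\alpha_0}(\mathsf{Dead}_{T_d}(X))\big).$$

*Claim 1. If $s$ is marked and $\mathsf{Dead}_T(\Lambda)$ holds on $s$, then $T$ is dead on $s$.*

Let $K$ be the set of words $xs'$ such that $1\le|x|\le N$, $s'$ is marked, and $T_{|x|}$ is dead on $s'$. We first prove the claim with $K$ in place of $\Lambda$.

This is immediate if $\mathsf{Stop}_T$ holds. Otherwise, the conjuncts force $s$ to have a marked proper suffix, so write $s=cys'$ as in (b). By (a) and (b), conjunct $d$ says that $T_d$ is dead on $s'$ or $cyT_d\ne T$. As this holds for every $d$, we get $T\notin cys'R$.

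Together with (a), this shows that $K$ is a pre-fixed point of the body of $\Lambda$. So $\|\Lambda\|\subseteq K$, and the claim follows by monotonicity.

*Claim 2. Suppose that $s$ is marked and has a marked suffix of length at most $N^2$. If $T$ is dead on $s$, then $\mathsf{Dead}_T(\Lambda)$ holds on $s$.*

We use induction on $|s|$. If $|s|\le N^2$, then $\mathsf{Stop}_T$ holds. Otherwise write $s=cys'$ as in (b), and fix $d$.

If $cyT_d\ne T$, then a jump in conjunct $d$ holds. If $cyT_d=T$, then $T_d$ is dead on $s'$, so $\mathsf{Dead}_{T_d}(\Lambda)$ holds on $s'$ by induction. By (a), $\Lambda$ then holds $d$ steps before $s'$. By (b), $\mathsf{Go}_{\alpha_d}(\Lambda)$ holds on $ys'$. This proves Claim 2.

Now put

$$\Gamma_Z=\bigwedge_{S\in R}\Big(\mathsf{Go}_{\alpha_0}(\mathsf{Dead}_S(\Lambda))\vee\bigvee_{T\in F}\mathsf{Jump}_{\alpha_0}(S,T)\Big),\qquad\Gamma=\Big(\bigwedge_{T\notin F}\mathsf{Stop}_T\Big)\vee\bigvee_{Z\in\mathcal Z}\Gamma_Z.$$

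The construction has a constant number of layers, each making polynomially many copies of the previous ones. So $l(\Gamma)=N^{O(1)}$.

A word $xs$ is good iff every type $S$ is dead on $s$ or satisfies $xS\in F$. By Claim 1, $\Gamma$ therefore holds only on good words.

Since $\|\Gamma\|$ is closed under extension, it remains to consider a good word $u$ with no good proper prefix. If $|u|\le N^2$, the first disjunct of $\Gamma$ holds. So let $|u|>N^2$.

Suppose that the suffix of $u$ of length $N^2$ has a period $p\le N$. Then $u=xv^N$ with $|v|=p$. The chain $R\supseteq vR\supseteq v^2R\supseteq\cdots$ consists of nonempty sets and is constant from its first repetition. Hence $v^{N-1}R=v^NR$, and $xv^{N-1}$ is good, a contradiction.

By Lem. 4.7(3), that suffix therefore has a factor in some $Z$. Claim 2, applied to the longest marked suffix of $u$, shows that $\Gamma_Z$ holds on $u$.

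Finally, the complement of $P$ has the same index, and its good words are the bad words of $P$. Lem. 3.2 gives one monitor that accepts exactly the good words and one that rejects exactly the bad words. Since $\varepsilon$ is neither good nor bad, their sum is the required monitor. ∎

For comparison, the usual subset construction gives the following bound.

**Proposition 4.9.** *Every property of index $N$ has a tight and optimal deterministic monitor of length $2^{O(2^N)}$.*

*Proof.* Put $x_R=\mathsf{yes}$, $x_\emptyset=\mathsf{no}$, and $x_G=\sum_cc.x_{\{S:\,cS\in G\}}$ for every other $G\subseteq R$. From $x_F$, a word $s$ leads to $x_{\{S:\,sS\in F\}}$. Apply Lem. 3.1. ∎

## 5 Lower Bounds

### 5.1 Counting with Formulae of Linear Length

If $t=a^ibt'$, put $t^+=t'$. For a closed formula $E$, let $\mathrm{dist}_E(t)$ be the least number of applications of $(\cdot)^+$ that take $t$ to a trace satisfying $E$. It is $\infty$ if there is no such number. The formula

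$$\nabla\psi=\overline E\wedge\min Y.(\langle a\rangle Y\vee\langle b\rangle\psi)$$

makes one such step, and contains only one copy of $\psi$.

We next describe a binary counter of *width* $n\ge2$. For $j>-n$, write $j=(q-1)n+r+1$ with $0\le r<n$. Let $\sigma_j=(p_j,z_j,e_j)\in\{0,1\}^3$, where:

- $p_j$ is bit $r$ of $q$;
- $z_j=1$ iff bits $0,\dots,r$ of $q$ are all zero;
- $e_j=1$ iff $r=n-1$.

For $j\ge1$, putting $f=e_{j-1}\vee z_{j-1}$, we have

$$p_j=p_{j-n}\ \mathrm{xor}\ f,\qquad z_j=f\wedge\neg p_j,\qquad e_j=e_{j-n}.$$

Thus $\sigma_j=g(\sigma_{j-1},\sigma_{j-n})$ for a function $g$ that does not depend on $n$. Write $\bullet=(0,1,1)$ and $\circ=(0,1,0)$. Then $\sigma_j=\circ$ for $-n<j<0$. For $j\ge0$, we have $\sigma_j=\bullet$ iff $n2^n$ divides $j$.

From now on, $L=n2^n$.

**Lemma 5.1.** *For each fixed $E$, there are formulae $\mathsf{Tick}^E_n$, $\mathsf{Less}^E_n$ and $\mathsf{Exact}^E_n$ of length $O(n)$ that say, respectively, that $\mathrm{dist}_E$ is a finite multiple of $L$, is less than $L$, and equals $L$. If $E$ is a simple HML formula, they are simple minHML formulae.*

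*Proof.* Let $\mathsf{Near}_0=\mathsf{ff}$ and $\mathsf{Near}_{i+1}=E\vee\nabla\mathsf{Near}_i$, so that $\mathsf{Near}_n$ says $\mathrm{dist}_E<n$. Consider the eight equations

$$X_\sigma=(\mathsf{is}(\sigma=\bullet)\wedge E)\vee\bigvee_{g(\sigma',\sigma'')=\sigma}\Big(\nabla X_{\sigma'}\wedge\big(\nabla^nX_{\sigma''}\vee(\mathsf{is}(\sigma''=\circ)\wedge\mathsf{Near}_n)\big)\Big).$$

Their least solution contains only traces at finite distance. By induction on $j$, a trace at distance $j$ satisfies $X_\sigma$ iff $\sigma=\sigma_j$. Each equation has length $O(n)$ and a bounded number of occurrences of the $X_\sigma$. So Lem. 3.1 defines each $X_\sigma$ in length $O(n)$. Take

$$\mathsf{Tick}^E_n=X_\bullet,\qquad\mathsf{Less}^E_n=\min Y.\Big(E\vee\big(\nabla Y\wedge\bigvee_{\sigma\ne\bullet}X_\sigma\big)\Big),\qquad\mathsf{Exact}^E_n=\mathsf{Tick}^E_n\wedge\nabla\mathsf{Less}^E_n.\quad∎$$

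A *digit* is a word $\underline i=a^ib$ with $0\le i<16$. The *body* of a trace is its longest initial sequence of digits, which may be infinite. For $E_0=\bigwedge_{i<16}[a]^i[b]\mathsf{ff}$, the value of $\mathrm{dist}_{E_0}$ is the number of digits in the body.

We write $\mathsf{Exact}_n$ for $\mathsf{Exact}^{E_0}_n$. Its truth depends only on the first $16(L+1)$ actions, so both it and its dual are complete-monitorable.

### 5.2 Parallel Monitors

**Proposition 5.2.** *Every minHML formula equivalent to $\overline{\mathsf{Exact}_n}$ has length $\Omega(L)$, as does every sound and satisfaction-complete reactive monitor for it. Every equivalent HML formula has modal depth greater than $L$.*

*Proof.* The trace $b^\omega$ satisfies the formula and $b^La^\omega$ does not. This gives the bound on depth.

Let $Q$ be the state set of the automaton that (M4) gives for such a monitor. Let $Q_j$ be the set of states that accept $b^j$. Then $Q_0\subseteq Q_1$, and $Q_{j+1}$ is a fixed monotone function of $Q_j$. So the sequence increases and is constant from $j=|Q|$. As the monitor accepts $b^\omega$, it accepts $b^{|Q|}$. Soundness forces $|Q|>L$. The bound for minHML follows by (M5). ∎

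### 5.3 Regular Monitors

As in [2, 5], we count words that a monitor must read without following a back edge.

**Lemma 5.3.** *Let $m$ be a regular monitor that accepts only traces in $P$, and let $W$ be a set of words that are not good. Suppose that for each $w\in W$ there is a word $r$ such that:*

1. *$m$ accepts $wr$;*
2. *whenever $w=xyz$ with $y\ne\varepsilon$, some word $xy^jzr$ with $j\ge0$ is not good.*

*Then $l(m)\ge|W|$.*

*Proof.* By (M1), a prefix of $wr$ labels a path to $\mathsf{yes}$. This prefix is good, so it extends $w$. In the part of the path labelled $w$, every cycle has empty label: otherwise we could repeat or delete the cycle, contradicting (2). Deleting these cycles leaves a simple path from the root, and such a path uses no back edge. So $w$ labels the tree path to some node, and that node determines $w$. ∎

**Proposition 5.4.** *Every regular monitor that accepts exactly the traces satisfying $\mathsf{Exact}_n$ has length at least $2^L$. So does every equivalent cHML formula.*

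*Proof.* Take $W=\{\underline0,\underline1\}^L$. No $w\in W$ is good, but $m$ accepts $wr$ for some $r\in a^*$. If $y$ contains $b$, take $j=0$. Otherwise take $j=16$. In both cases, the body of $xy^jza^\omega$ has fewer than $L$ digits. Lem. 5.3 applies.

A cHML formula can be viewed as a graph in the same way, with action sets as labels, and each $w\in W$ again matches a tree path. Suppose that two different words of $W$ matched the same path. Then we could change some $b$ in one of them to $a$ and still reach $\mathsf{tt}$ along $a^\omega$. The resulting trace has fewer than $L$ occurrences of $b$, a contradiction. ∎

**Proposition 5.5.** *Let $H=L2^L$.*

1. *There is a formula of length $O(n)$ whose optimal regular monitors all have length at least $2^H$.*
2. *There is a formula of length $O(n)$ that is monitorable for satisfaction and whose tight, sound and satisfaction-complete regular monitors all have length at least $2^H$.*

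*Proof.* The body will have to spell out the counter of width $L$. The rest of the trace selects the column that is checked.

Identify the digits with the pairs consisting of a symbol in $\{0,1\}^3$ and a spare bit. Given a finite body $d_h\cdots d_1$, let $\tau_j$ be the symbol of $d_j$, and let $\tau_0=\bullet$. Call $j\in\{0,\dots,h\}$ *selected* if $\mathsf{Tick}^E_n$ holds at the digit boundary where $j$ digits remain. Let $\mathsf{Check}^E$ say that:

- the body is finite and nonempty, and $\tau_h$ is the only $\bullet$ among $\tau_1,\dots,\tau_h$;
- each selected $j\ge1$ satisfies $\tau_j=g(\tau_{j-1},\tau_{j'})$, where $j'$ is the largest selected index below $j$, and $\circ$ replaces $\tau_{j'}$ if there is none.

A finite automaton that is independent of $n$ checks this while reading the digits and selection flags. By Lem. 3.1, $\mathsf{Check}^E$ needs only a bounded number of copies of $\mathsf{Tick}^E_n$ and its dual. So it has length $O(n)$.

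Our choices of $E$ are false wherever a digit begins. Hence either no index is selected, or the selected indices are those in one residue class modulo $L$. Let $W$ be the set of bodies that pass the check for all $L$ classes. By induction on $j$, these are exactly the bodies in which $h=H$ and $\tau_1,\dots,\tau_H$ is the counter of width $L$. The spare bits are free, so $|W|=2^H$.

(1) Take $\mathsf{Check}^E$ with $E=\max Y.\langle a\rangle Y$. For $w\in W$, the word $wa^{16}$ is good. An optimal monitor therefore accepts $wr$ for some $r\in a^*$.

Conversely, let $s\in\{a,b\}^*$ be good. The traces $sa^{16}b^ia^\omega$ with $1\le i\le L$ have the same body as $sa^\omega$, and they select all $L$ classes. So this body is in $W$ and has exactly $H$ digits. In particular, no $w\in W$ is good, since $wb$ is not. Lem. 5.3 applies, with $j$ chosen as in Prop. 5.4.

(2) Let $E=\langle a^{33}\rangle\mathsf{tt}$. The property consists of the traces $wa^{32}bt$, with $w$ a finite sequence of digits, that satisfy the following condition: if $t$ begins with $b^ia^{33}$ for some $i<L$, then the whole trace satisfies $\mathsf{Check}^E$.

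The premise is expressed at $t$ by $\mathsf{Less}_n^{[b]\mathsf{ff}}\wedge\min Y.(E\vee\langle b\rangle Y)$. So the property has a formula of length $O(n)$. Given $w$, membership depends only on the first $L+33$ actions of $t$. Every satisfying trace thus has a good prefix, and by Prop. 4.9 the property is monitorable for satisfaction.

The values $i<L$ select all classes, so $wa^{32}b$ is good iff $w\in W$. A tight, satisfaction-complete monitor accepts these words. No $w\in W$ is itself good. We apply Lem. 5.3 with $r=a^{32}b$.

If $y\in a^+$, take $j=33$; the body is then followed by at least 33 occurrences of $a$. If $y$ contains $b$, take $j=2$. Then either $xy^2z$ is a sequence of more than $H$ digits, or its body is followed by $a^ib$ with $16\le i\le30$. In none of these cases is $xy^jzr$ good. ∎

### 5.4 Deterministic Monitors

For a bit string $v$, let $\underline v$ be the corresponding sequence of digits.

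**Proposition 5.6.** *Let $k\ge1$. Suppose that, for every bit string $v$, the deterministic monitor $m$ accepts $\underline v\,a^\omega$ iff $|v|\ge k$ and the $k$-th last bit of $v$ is 1. Then $l(m)\ge2^{2^{k-1}-k}$.*

*Proof.* By de Bruijn's theorem [7], there are $2^{2^{k-1}-k}$ strings $v$ such that each $k$-bit string occurs exactly once as a factor of $0^kv$. Fix one of them. Some traces extending $\underline v$ are accepted and some are not. So, by (M1), $\underline v$ labels a path from the root. Choose a shortest such path.

A prefix $x$ of $\underline v$ has the form $\underline u$ or $\underline u\,a$, for a prefix $u$ of $v$. Acceptance of the traces $xb^ia^\omega$ for $0\le i<k$ reveals the last $k$ bits of $0^ku$, and hence $u$. Acceptance of $xb^ka^\omega$ reveals whether $x$ ends in $a$. Thus distinct prefixes have distinct sets of accepted continuations.

If the path used a back edge, it would visit a binder after two distinct prefixes, contradicting (M2). So it is a tree path, and its last node determines $v$. ∎

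We have two instances of this hypothesis. For $k=L$ and $E=E_0$, it holds for any deterministic monitor that accepts exactly the models of

$$\mathsf{Last}_n=\min Y.\big((\langle ab\rangle\mathsf{tt}\wedge\mathsf{Exact}_n)\vee\nabla Y\big).$$

This is a simple minHML formula of length $O(n)$.

For arbitrary $k$, put $m_0=a.a.\mathsf{yes}$ and $m_{i+1}=\mathsf{rec}\,y_i.(a.y_i+b.m_i)$. The hypothesis then holds for any deterministic monitor that accepts the same traces as

$$\mathsf{rec}\,x.(a.x+b.x+a.b.m_{k-1}).\tag{$*$}$$

This is a regular monitor of length $O(k)$.

### 5.5 Matching the Bounds

*Proof of Thm. 4.1.* The upper bounds follow from Props. 4.2, 4.4 and 4.9 and Thm. 4.8, with $N\le2^n$. By Lem. 3.2(1), the formula of Thm. 4.8 is the required minHML formula. All the monitors constructed are tight, except possibly that of Prop. 4.4.

For the lower bounds in Table 1:

- Prop. 5.2 gives the parallel column.
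- Prop. 5.4 gives the three doubly exponential entries.
- Prop. 5.5(1) gives the two triply exponential entries of the last row.
- Prop. 5.6, applied to $\mathsf{Last}_n$, gives the remaining entry.

Prop. 5.5(2) gives the central entry for tight monitors. Props. 5.2 and 5.4 give the lower bounds for formulae. ∎

**Corollary 5.7.** *In the worst case, over any fixed set of at least two actions:*

1. *converting a consistent reactive parallel monitor of length $n$ takes length $2^{2^{\Theta(n)}}$ for a regular monitor and $2^{2^{2^{\Theta(n)}}}$ for a deterministic one;*
2. *determinizing a consistent regular monitor of length $n$ takes length $2^{2^{\Theta(n)}}$;*
3. *translating minHML into cHML, or maxHML into sHML, takes length $2^{2^{\Theta(n)}}$.*

*Here a monitor is consistent if it never accepts and rejects the same word. The lower bounds hold even if only the verdicts on infinite traces must be preserved.*

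*Proof.* The upper bounds are known [1, 2, 5]. By (M5), $\mathsf{Exact}_n$ and $\mathsf{Last}_n$ have reactive monitors of length $O(n)$. These are sound [1, Prop. 4.15], and hence consistent. Apply Props. 5.4 and 5.6 to them, and Prop. 5.6 to $(*)$. ∎

## 6 Conclusion

We have determined the cost of complete, partially-complete and optimal monitoring for linear-time recHML, up to the constant in the top exponent. For parallel monitors, a single exponential is necessary even for complete-monitorable formulae, and it suffices even for tight and optimal monitoring of arbitrary formulae. The upper bounds depend only on the index. They therefore apply to other formalisms for which the proof of Lem. 2.1 works, such as unguarded formulae and alternating parity automata.

**Future Work.** The length of HML equivalents remains open, for the reason given in Prop. 4.3. We have not optimised the degree of the polynomial in Thm. 4.8, which depends on $\mathrm{Act}$. Nor have we treated branching time, where optimal monitors are studied in [4].

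**Related Work on Monitorability.** The closest works are [1, 2, 5]. That every formula has a monitor giving all justified verdicts is proved in [3, Thm. 2], over finite and infinite traces; our contribution is the length of such a monitor. Kupferman and Vardi [12] showed that automata for all bad prefixes of an LTL formula can be doubly exponential. Kupferman and Lampert [11] showed that a single exponential suffices for safety formulae if detection may be delayed. Props. 5.5(2) and 4.4 show the same contrast for monitor terms and all of recHML.

**Related Work on Automata and Strings.** Reading an alternating automaton backwards as a deterministic one is classical [8]. Markey and Schnoebelen [13] use the positions of a path to represent the states of a structure; they construct the path, whereas our trace is arbitrary. Lem. 4.7 uses Karp–Rabin fingerprints [9]. Choosing markers locally, away from periodic stretches, is also the idea behind string synchronizing sets [10].

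# Appendix

## A Tight and Optimal Monitoring

For a backward automaton with $M$ states, put $k=2\lceil\log_2M\rceil$. Assign to the states distinct sets $\mathrm{code}(T)\subseteq\{0,\dots,k-1\}$ of size $k/2$, for instance a binary numeral followed by its complement. Then $\mathrm{code}(T)\subseteq\mathrm{code}(T')$ implies $T=T'$. There are only $M^{O(1)}$ words of length at most $2k$, so a formula may list them all.

### A.1 Proof of Lemma 4.5

Fix $S$ and omit the subscript $\alpha$. If $\mathrm{pos}(s)=qk+r$ with $0\le r<k$, call $r$ the *offset* of $s$, and put $\mathrm{val}(s)=s[r,qk+r)S$. Let $B$ be the set of words $s$ for which $\mathrm{pos}(s)$ is defined and the offset belongs to $\mathrm{code}(\mathrm{val}(s))$. Thus each full block of $k$ positions stores one state in $B$.

The formula

$$\mathsf{Far}_r=\mathsf{Step}^{r+k}\big(\min Y.(\alpha\vee\mathsf{Step}^k(Y))\big)$$

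says that the offset is $r$ and $q\ge1$. Define $\mathsf{Val}_{r,T}(X)$ as

$$\big(\mathsf{is}(S=T)\wedge\mathsf{Step}^r(\alpha)\big)\vee\Big(\mathsf{Far}_r\wedge\bigvee_{\substack{y\in\mathrm{Act}^r,\ x\in\mathrm{Act}^k\\T':\,xT'=T}}\Big(\langle yx\rangle\mathsf{tt}\wedge\bigwedge_{e\in\mathrm{code}(T')}\mathsf{Step}^{r+k-e}(X)\Big)\Big).$$

Suppose that $X$ agrees with $B$ on the proper suffixes of $s$. We claim that $\mathsf{Val}_{r,T}(X)$ holds on $s$ iff $s$ has offset $r$ and $\mathrm{val}(s)=T$.

The first disjunct covers the case $q=0$. For $q\ge1$ and $0\le e<k$, the proper suffix $s[r+k-e..]$ has offset $e$ and value $U=s[r+k,qk+r)S$. So the inner conjunction over $e$ says $\mathrm{code}(T')\subseteq\mathrm{code}(U)$, that is, $T'=U$. Since $\mathrm{val}(s)=s[r,r+k)U$, the claim follows.

By induction on the length of words, $B$ is therefore defined by

$$\mathsf{Bit}=\min X.\bigvee_T\ \bigvee_{r\in\mathrm{code}(T)}\mathsf{Val}_{r,T}(X).$$

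We take

$$\mathsf{Jump}(S,T)=\bigvee_{|y|<k}\ \bigvee_{T':\,yT'=T}\big(\langle y\rangle\mathsf{tt}\wedge\mathsf{Val}_{|y|,T'}(\mathsf{Bit})\big).$$

For $j\le2k$, the length of $\mathsf{Step}^j(\psi)$ is $M^{O(1)}(\lambda+l(\psi))$. All the disjunctions and conjunctions have $M^{O(1)}$ members. The length bound follows. ∎

### A.2 Proof of Lemma 4.6

Let $S_0$ be the initial state. Since $W$ is finite, its words have length below $M$. Only $M^{O(1)}$ words of such length have a period $p\le2k$. For each of these that lies in $W$, say $w$, we include the disjunct $\langle w\rangle\mathsf{tt}$.

Every other $w\in W$ has a shortest suffix $\zeta$ with no period $p\le2k$. Deleting the first action of $\zeta$ leaves a word with such a period, so there are only $M^{O(1)}$ candidates for $\zeta$. Fix one, and let $c$ be its first action. Distinct occurrences of $\zeta$ start more than $2k$ positions apart.

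For $0\le d\le2k$, let $\gamma_d$ define $\mathrm{Act}^d\zeta\,\mathrm{Act}^*$. Let $\gamma_d^-$ say that, for some $j<|\zeta|$, position $d+j$ exists and carries an action other than $\zeta_j$. This is a test of size $M^{O(1)}$, and no word satisfies two different $\gamma_d$.

Suppose that $s$ begins with $\zeta$ and contains at least $j+1$ occurrences of it. Put $\mathrm{val}_j(s)=xS_0$, where $x$ is the prefix of $s$ that ends with occurrence number $j+1$. In all other cases, $\mathrm{val}_j(s)$ is undefined. If the second occurrence starts at position $i$, then

$$\mathrm{val}_{j+1}(s)=s[0,i)\,\mathrm{val}_j(s[i..]).\tag{1}$$

We store these values in two alternating banks of positions in front of the occurrences. Let

$$I_j=\{1+e+k(j\bmod2):0\le e<k\},\qquad\mathrm{code}_j(T)=\{1+e+k(j\bmod2):e\in\mathrm{code}(T)\},$$

and let $\beta_j=\bigvee_{d\in I_j}\gamma_d$. The languages of $\beta_j$ and $\beta_{j+1}$ are disjoint. We construct closed formulae $\chi_j$ such that

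$$\|\chi_j\|=\{xs:\mathrm{val}_j(s)\text{ is defined and }|x|\in\mathrm{code}_j(\mathrm{val}_j(s))\}.\tag{2}$$

Start with $\chi_0=\bigvee_{d\in\mathrm{code}_0(\zeta S_0)}\gamma_d$. For the step, define

$$\mathsf{Read}_{j,T}(X)=\gamma_0\wedge\langle c\rangle\bigvee_{U,U':\,cU'=T}\Big(\mathsf{Jump}_{\gamma_0}(U,U')\wedge\bigwedge_{d\in\mathrm{code}_j(U)}\mathsf{Go}_{\gamma_d}(X)\Big).$$

This formula requires that $s$ begin with $\zeta$ and contain a second occurrence, which starts at some $i>2k$. The subformula $\mathsf{Go}_{\gamma_d}(X)$ then evaluates $X$ on $s[i-d..]$. For $X=\chi_j$, by (2), the conjunction over $d$ says that $\mathrm{val}_j(s[i..])=U$. By (1), $\mathsf{Read}_{j,T}(\chi_j)$ therefore holds on $s$ iff $\mathrm{val}_{j+1}(s)=T$.

Consequently, if we put

$$\Phi_j(X)=\bigvee_T\ \bigvee_{x:\,|x|\in\mathrm{code}_{j+1}(T)}\langle x\rangle\mathsf{Read}_{j,T}(X),$$

then $\Phi_j(\chi_j)$ defines the language required of $\chi_{j+1}$. It contains many copies of $\chi_j$, so we share them through a fixed point:

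$$\chi_{j+1}=\beta_{j+1}\wedge\min X.(\chi_j\vee\Phi_j(X)).$$

To check this, let $K$ be the language of the fixed point. We have $\|\chi_j\|\subseteq\|\beta_j\|$ and $\|\Phi_j(K)\|\subseteq\|\beta_{j+1}\|$. By disjointness,

$$K\cap\|\beta_j\|=\|\chi_j\|,\qquad K\cap\|\beta_{j+1}\|=\|\Phi_j(K)\|.$$

The variable $X$ occurs in $\Phi_j$ only in conjunctions $\gamma_d\wedge X$ with $d\in I_j$. So $\|\Phi_j(K)\|=\|\Phi_j(\chi_j)\|$, which proves (2) for $j+1$. Moreover, $l(\chi_{j+1})\le l(\chi_j)+M^{O(1)}$.

Put $V_{0,U}=\gamma_0\wedge\mathsf{is}(U=\zeta S_0)$ and $V_{j+1,U}=\mathsf{Read}_{j,U}(\chi_j)$. The formula

$$\bigvee_{j<M}\ \bigvee_U\ \bigvee_{T\text{ final}}\big(\mathsf{Jump}_{\gamma_0}(U,T)\wedge\mathsf{Go}_{\gamma_0}(V_{j,U})\big)$$

has length $M^{O(1)}$. It holds iff some prefix that ends with $\zeta$ belongs to $W$. Including this disjunct for every candidate $\zeta$ completes $\mathsf{Win}(W)$. ∎

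### A.3 Proof of Lemma 4.7

Let $\mathrm{num}(y)$ be the value of the word $y$ as a numeral in base $|\mathrm{Act}|$. By Chebyshev's estimate, there is a $q_0=O(N^2)$ with $\mathrm{lcm}(1,\dots,q_0)>|\mathrm{Act}|^{N^2}$. The family $\mathcal Z$ consists of the following languages.

- For $1\le p\le N$, let $Z_p$ contain the words $z$ of length $N+p+1$ with $z_0\ne z_p$ and $z_j=z_{j+p}$ for $1\le j\le N$.
- For $0\le h<q\le q_0$, let $Z_{q,h}$ contain the words $z$ of length $2N$ with $\mathrm{num}(z[N,2N))\equiv h\pmod q$ and $\mathrm{num}(z[j,j+N))\not\equiv h\pmod q$ for $0\le j<N$.

(1) Each language is given by $N+1$ conditions. A backward automaton checks one condition by counting positions and remembering one action or one residue.

(2) Suppose that two occurrences start $d$ positions apart, with $1\le d\le N$. For $Z_p$, condition $j=d$ of the earlier occurrence contradicts the first condition of the later one. For $Z_{q,h}$, the first condition of the earlier occurrence contradicts condition $j=N-d$ of the later one.

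(3) Let $u$ have length $\ell=N^2\ge2N$ and no period $p\le N$. For $0\le p\le N$, put $y_p=u[\ell-N-p,\ell-p)$.

Suppose that $y_p=y_0$ for some $p\ge1$. Take the largest $j<\ell-p$ with $u_j\ne u_{j+p}$, which exists because $p$ is not a period. Then $j<\ell-N-p$, and a member of $Z_p$ starts at $j$.

Otherwise, the product $\prod_{p=1}^N(\mathrm{num}(y_p)-\mathrm{num}(y_0))$ is nonzero and has absolute value below $|\mathrm{Act}|^{N^2}$. Some $q\le q_0$ does not divide it, and so divides none of its factors. The suffix of $u$ of length $2N$ then belongs to $Z_{q,h}$ for $h=\mathrm{num}(y_0)\bmod q$. ∎

## B The Length of HML Formulae

*Proof of Prop. 4.3.* (2) implies (1). By Prop. 4.2, membership depends only on the first $N-1$ actions. A branching program of size $O(N^2)$ decides it by reading these actions from right to left, through queries "is action $i$ equal to $c$?". Take an equivalent Boolean formula of size $N^{O(1)}$ in negation normal form. Replace its positive and negative literals by $\langle\mathrm{Act}\rangle^i\langle c\rangle\mathsf{tt}$ and $\langle\mathrm{Act}\rangle^i[c]\mathsf{ff}$, respectively.

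(1) implies (2). Let the sixteen digits name the sixteen binary Boolean functions, with $\underline0$ and $\underline1$ naming the constants. A finite body $d_h\cdots d_1$ defines bits by $v_j=0$ for $j\le0$ and $v_j=d_j(v_{j-1},v_{j-n})$ for $j\geq1$. There is a formula $\mathsf{Out}_n$ of length $O(n)$ that says $v_h=1$. It is built as in Lem. 5.1, with two equations whose disjuncts also test the current digit.

The body is thus a program for $n$ cyclically arranged one-bit registers. Using projections as idle steps, any instruction $r_i:=f(r_{i-1},r_i)$ takes at most $n$ steps.

Let $A_{i,j}$ be the operation that adds $r_j$ to $r_i$ modulo 2. For $j\notin\{i,i-1\}$, it is performed by the sequence $A_{i,i-1},A_{i-1,j},A_{i,i-1},A_{i-1,j}$. So every $A_{i,j}$ with $i\ne j$ takes $2^{O(n)}$ steps. Within the same bound we can therefore swap or copy registers, and apply any gate to any two of them. With spare registers and disjunctive normal forms, any map on $O(\log M)$ bits can be computed in $M^{O(1)}$ steps, for a suitable $n=O(\log M)$.

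Now take a branching program of size $M$, with variables $z_1,\dots,z_M$. Keep its current node in registers, and repeat the following $M$ times: for each $i$, load $z_i$ into a scratch register, and advance the node if it queries $z_i$. Let the last step write the output.

To load $z_i$, use two consecutive constant steps that write $z_i$ and $\neg z_i$ into scratch registers. They appear in the trace as $bab$ or $abb$, which have the same length. Pad the start of the computation with constant-zero steps, so that their total number is $n'2^{n'}$ for some $n'=O(\log M)$. Append $a^\omega$ to this body. In the resulting trace $t(z)$, the action at each position depends on at most one input bit.

The formula $\mathsf{Out}_n\wedge\mathsf{Exact}_{n'}$ has length $O(\log M)$. It is complete-monitorable, since its truth depends on a bounded prefix. It holds on $t(z)$ iff the branching program accepts $z$. By (1), it has an HML equivalent of length $M^{O(1)}$.

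Each modality of that formula inspects one fixed position of $t(z)$. Replacing it by a conjunction or disjunction with a literal or a constant gives a Boolean formula of size $M^{O(1)}$ for the branching program. ∎
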